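\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\H{\mathcal H}
\def\D{\mathcal D}
\def\lo{\mathrm{lo}}
\def\hi{\mathrm{hi}}
\def\wh{\widehat}

\begin{document}

\title{Fractional stochastic wave equations with rough noise: smooth Lipschitz coefficients without strong solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\partial_t^2u=-(-\Delta)^{\kappa/2}u+\sigma(u)\dot W$ on $\R$ with constant initial data. The noise is white in time and fractional in space with Hurst parameter $H\in(\frac14,\frac12)$, and $3-4H<\kappa<2$. The equation is known to be well posed for $\sigma(u)=u$. We prove that for $\sigma(u)=u+\eta\sin u$ with any $0<|\eta|<1$, and for a general class of similar coefficients, it has solutions with uniformly bounded moments of all orders, but none of them is strong, on any time interval, and pathwise uniqueness fails. The cause is intermittency: high peaks of the solution relay perturbations from spatial infinity. We also prove strong existence and pathwise uniqueness when $\sigma$ has two bounded derivatives and grows more slowly than an explicit power.
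\end{abstract}

\section{Introduction}
Consider the nonlinear fractional stochastic wave equation on $\R$
\begin{equation}\label{swe}
\begin{cases}
\dfrac{\partial^2u}{\partial t^2}(t,x)=-(-\Delta)^{\frac\kappa2}u(t,x)+\sigma(u(t,x))\dot W(t,x),\quad t>0,\\[4pt]
u(0,x)=1,\quad \frac{\partial u}{\partial t}(0,x)=0.
\end{cases}
\end{equation}
The Gaussian noise $\dot W$ is white in time, and in space it is the derivative of a fractional Brownian motion with Hurst parameter $H$. We assume throughout that
\begin{equation}\label{range}
\tfrac14<H<\tfrac12,\qquad 3-4H<\kappa\le2.
\end{equation}
For $\sigma(u)=u$, Song, Song and Xu \cite{ssx} proved that \eqref{swe} has a unique solution, that this solution is weakly intermittent, and that the lower bound on $\kappa$ is necessary. The question addressed here is whether well-posedness survives when $\sigma$ is smooth and nonlinear.

For noise that is not rough, a Lipschitz coefficient is enough \cite{walsh,dalang}. For rough noise the It\^o isometry involves a fractional derivative of the integrand, and a nonlinear map $u\mapsto\sigma(u)$ is not Lipschitz in the resulting norm. Balan, Jolis and Quer-Sardanyons \cite{bjq} treated affine coefficients. Hu et al.\ \cite{hhlnt} solved the nonlinear heat equation when $\sigma$ and $\sigma'$ are Lipschitz, $\sigma(0)=0$, and the initial datum is in $L^p(\R)$. Liu, Hu and Wang \cite{lhw} obtained the corresponding result for the wave equation with $\kappa=2$. Hu and Wang \cite{hw} constructed weak solutions of the heat equation without these restrictions, but their uniqueness theorem needs the Lipschitz constant of $\partial_u\sigma(t,x,\cdot)$ to decay in $x$. See \cite{qw} for the fractional heat equation. In the uniqueness theorems of \cite{hhlnt,lhw,hw}, then, either the solution or the nonlinearity vanishes at spatial infinity. One might expect this to be a defect of the proofs.

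We show that for \eqref{swe} the obstruction is real. Let $\kappa<2$ and
\[
\sigma(u)=u+\eta\sin u,\qquad 0<|\eta|<1.
\]
Then \eqref{swe} has solutions whose moments of all orders are bounded in $x$ (Proposition \ref{p:ex}). However, no such solution is a function of the noise, on any time interval, and pathwise uniqueness fails (Theorem \ref{t:main}). In the other direction, \eqref{swe} has a unique strong solution if $\sigma',\sigma''$ are bounded and $\sigma$ grows more slowly than an explicit power (Theorem \ref{t:pos}). That result assumes neither $\sigma(0)=0$ nor any decay in space.

The known failures of pathwise uniqueness for equations of this kind come from irregular coefficients: see \cite{barlow,hr} for SDEs, \cite{glmns} for second order SDEs, and \cite{mmp} for the heat equation. We know of no earlier example among stochastic heat or wave equations in which the coefficient is real analytic and all its derivatives are bounded.

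Some comments on the results are in order.
\begin{itemize}
\item[(a)] Theorem \ref{t:main} covers the whole range \eqref{range} except $\kappa=2$. So the well-posedness found in \cite{ssx} is destroyed by arbitrarily small bounded analytic perturbations of the coefficient. Truncating $\sigma$ does not help: the truncated equations are well posed, but their solutions do not converge in probability (Remark \ref{r:trunc}).

\item[(b)] The mechanism has three parts. First, within distance $R$ of the origin the solution has a peak of height $M$, where $\log R$ is only a power of $\log M$. Second, on such a peak $\sigma'(u)$ oscillates rapidly, so $\sigma'(u)\dot W$ acts like a very strong white noise, and small perturbations are amplified by more than any power of $R$. Third, $(-\Delta)^{\kappa/2}$ is nonlocal, so a perturbation loses only a power of $R$ on its way to the next peak. This relay can be run over infinitely many scales in an arbitrarily short time.

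\item[(c)] Several ingredients have precedents. Distant peaks are used by Foondun, Khoshnevisan and Nualart \cite{fkn} to prove instantaneous blow-up. That an oscillating factor turns rough noise into white noise is the principle behind Hairer's variance renormalisation \cite{hairer}. Disproving strong existence through instability goes back to Barlow \cite{barlow}. We find the peaks by the second moment argument for mixtures used in signal detection \cite{is}. Proposition \ref{p:trans} and the roughness estimate in Section \ref{s:amp} are in the spirit of Norris's lemma \cite{norris,hp}. The proof of Theorem \ref{t:pos} follows Yudovich's method \cite{yud} of tracking the growth of $L^p$ norms in $p$.

\item[(d)] We do not determine the critical growth rate of $\sigma$, nor whether the solutions in Theorem \ref{t:main} are unique in law.
\end{itemize}

The article is organized as follows. Section \ref{s:pre} fixes the setting. Section \ref{s:ex} proves the existence and uniqueness results. Section \ref{s:main} states the main theorem and reduces it to three propositions, which are proved in Sections \ref{s:peak}, \ref{s:trans} and \ref{s:amp}. Two auxiliary lemmas are proved in Section \ref{s:app}.

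\section{Preliminaries}\label{s:pre}
Put
\[
\Lambda=(-\Delta)^{\kappa/2},\qquad \nu=\tfrac12-H,\qquad \theta=H+\tfrac\kappa2-1 .
\]
Then $\kappa-1=2\theta+2\nu$, and \eqref{range} gives $0<\nu<\theta<\frac12$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The positive constants $c,C$ may change from line to line. For a function $f$ on $\R$ and $r\in(0,\infty]$, let
\[
\nabla_hf(x)=f(x+h)-f(x),\qquad
(\D_rf(x))^2=\int_{|h|\le r}|\nabla_hf(x)|^2\frac{dh}{|h|^{1+2\nu}},\qquad e_f=f^2+(\D_rf)^2 .
\]
The noise $W$ is a cylindrical Wiener process over the Hilbert space $\H$ with norm
\[
\|f\|_\H^2=C_H\int_\R|\wh f(\xi)|^2|\xi|^{2\nu}d\xi=c_H\int_\R(\D_\infty f)^2dx ;
\]
see \cite{hhlnt} for the stochastic integral. By the Sobolev embedding $\H\subset L^{2/(1-2\nu)}$, every interval $I$ satisfies
\begin{equation}\label{sob}
\int_If^2dx\le C|I|^{2\nu}\|f\|_\H^2 .
\end{equation}
From $\nabla_h(f\phi)=\phi\nabla_hf+f(\cdot+h)\nabla_h\phi$ we get, for $r\le1$,
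\begin{equation}\label{prod}
\|f\phi\|_\H^2\le Cr^{-2\nu}\int_\R\big(\phi^2e_f+f^2(\D_r\phi)^2\big)dx .
\end{equation}
If $\eta$ is bounded with compact support, there is $\tilde\eta\in\H$ with $\langle\tilde\eta,f\rangle_\H=\int\eta f\,dx$, and
\begin{equation}\label{cm}
\langle\tilde\eta_1,\tilde\eta_2\rangle_\H=c\iint\eta_1(x)\eta_2(y)|x-y|^{-2H}dxdy .
\end{equation}
Hence Girsanov's theorem allows us to add to $\dot W$ any bounded predictable drift with bounded support.

The Green's function is given by $\wh G_t(\xi)=|\xi|^{-\kappa/2}\sin(t|\xi|^{\kappa/2})$. For a kernel $K$ we write
\[
K\circledast f(t,x)=\int_0^t\!\int_\R K_{t-s}(x-y)f(s,y)W(ds,dy),
\]
and $K\star f$ for the same integral against $dy\,ds$. For a random field $f$ on $\R$, set
\[
|f|_p=\sup_x\|f(x)\|_p,\qquad [f]_p^2=\sup_x\int_\R\|\nabla_hf(x)\|_p^2\frac{dh}{|h|^{1+2\nu}},\qquad
\|f\|_{(p)}^2=|f|_p^2+[f]_p^2 .
\]

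\begin{definition}\label{d:sol}
A solution of \eqref{swe} on $[0,T]$, on a filtered probability space carrying a noise $W$, is a continuous adapted random field $u$ such that $\sup_{t\le T}\|u(t)\|_{(p)}<\infty$ for all $p\ge2$ and
\begin{equation}\label{mild}
u=1+G\circledast\sigma(u).
\end{equation}
It is strong if it is adapted to the completed filtration generated by $W$. Pathwise uniqueness holds if any two solutions on the same filtered space with the same noise coincide.
\end{definition}

\begin{lemma}\label{l:conv}
Let $f$ be predictable and $\Phi=G\circledast f$. For $p\ge2$ and $t'\le t\le T$, with $C$ independent of $p$,
\begin{align}
\|\Phi(t)\|_{(p)}^2&\le Cp\int_0^t\|f(s)\|_{(p)}^2ds,\label{c1}\\
\|\nabla_h\Phi(t,x)\|_p^2&\le Cp\sup_{s\le t}\big(|h|^{2\theta}|f(s)|_p^2+|h|^{2\theta+2\nu}[f(s)]_p^2\big),\label{c2}\\
\|\Phi(t,x)-\Phi(t',x)\|_p^2&\le Cp\,|t-t'|^{2\theta}\sup_{s\le t}\|f(s)\|_{(p)}^2 .\label{c3}
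\end{align}
\end{lemma}
\begin{proof}
For a deterministic kernel $K$, the Burkholder and Minkowski inequalities give
\begin{equation}\label{bdg}
\Big\|\iint K_s(y)f(s,y)W(ds,dy)\Big\|_p^2\le Cp\int\big(\|K_s\|_\H^2|f(s)|_p^2+\|K_s\|_{L^2}^2[f(s)]_p^2\big)ds .
\end{equation}
Since $|\wh G_t(\xi)|\le C(1+|\xi|)^{-\kappa/2}$, Plancherel's theorem gives
\[
\|\nabla_hG_t\|_{L^2}^2\le C|h|^{2\theta+2\nu},\qquad \|\nabla_hG_t\|_\H^2\le C|h|^{2\theta}.
\]
This proves \eqref{c2}. For \eqref{c1}, use $\int|e^{ih\xi}-1|^2|h|^{-1-2\nu}dh=C|\xi|^{2\nu}$ and $\kappa-4\nu>1$. For \eqref{c3}, use $|\wh G_t-\wh G_{t'}|\le2\min(t-t',|\xi|^{-\kappa/2})$, which gives the exponent $4\theta/\kappa\ge2\theta$.
\end{proof}

\section{Existence and uniqueness of the solution}\label{s:ex}

\begin{proposition}\label{p:ex}
Let $\sigma$ be Lipschitz and $T>0$. Every solution on $[0,T]$ satisfies, for all $p\ge2$,
\begin{equation}\label{apriori}
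\|u(t)\|_{(p)}\le C_p,\qquad \|u(t,x)-u(s,y)\|_p\le C_p(|t-s|+|x-y|)^\theta .
\end{equation}
A solution exists on some filtered probability space. If pathwise uniqueness holds, then a strong solution exists.
\end{proposition}
\begin{proof}
We have $\|\sigma(u)\|_{(p)}\le C(1+\|u\|_{(p)})$, so \eqref{apriori} follows from Lemma \ref{l:conv} and Gronwall's lemma.

Define $u_n$ recursively by \eqref{mild} with the integrand $\sigma(u_n(\lfloor ns\rfloor/n,y))$. These fields are adapted to $W$ and satisfy \eqref{apriori} uniformly in $n$. View $W$ as a continuous random field. Then any sequence of triples $(u_n,u_m,W)$ with $n,m\to\infty$ is tight. Let $(u,u',W)$ be a weak limit. Fatou's lemma gives \eqref{apriori} for $u$ and $u'$. Moreover $W$ is a noise for the filtration generated by the triple, because independence of its future increments passes to the limit.

To check \eqref{mild} at a given point, replace $G$ by a smooth compactly supported kernel. Also replace the integrand by a field that is piecewise constant in time and piecewise linear in space on a fixed fine grid. By \eqref{bdg}, \eqref{apriori} and $\theta>\nu$, the $L^2$ error is small, both for $u$ and uniformly for $u_n$ with $n$ large. The modified integral is a continuous function of finitely many values of $u_n$ and finitely many Wiener integrals, so it passes to the limit. Thus $u$ and $u'$ are solutions.

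Under pathwise uniqueness $u=u'$ for every such limit. By \cite[Lemma 1.1]{gk}, $u_n$ then converges in probability, and its limit is a strong solution.
\end{proof}

Suppose that $\sigma'$ and $\sigma''$ are bounded. For two functions $u,u'$ put $v=u'-u$ and $g=\sigma(u')-\sigma(u)$. Then
\begin{equation}\label{diff}
\begin{gathered}
|\nabla_hg(x)-v(x)\beta_h(x)|\le C|\nabla_hv(x)|,\\
\beta_h(x)=\int_0^1\big[\sigma'(u(x+h)+sv(x))-\sigma'(u(x)+sv(x))\big]ds,
\end{gathered}
\end{equation}
and $|\beta_h|\le C\min(1,|\nabla_hu|)$.

\begin{theorem}\label{t:pos}
Put $\mu=\nu/\theta\in(0,1)$. Assume that $\sigma'$ and $\sigma''$ are bounded and that
\[
|\sigma(a)|\le C(1+|a|)^m\quad\text{for some }\ 0\le m<\frac{1-\mu}{1+\mu^2}.
\]
Then on every $[0,T]$ pathwise uniqueness holds for \eqref{swe}, and there is a strong solution.
\end{theorem}
\begin{proof}
Let $u$ be a solution. Put $A=1+\sup_t|\sigma(u(t))|_p^2$ and $B=A^{-1}\sup_t[\sigma(u(t))]_p^2$. By \eqref{c2},
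\[
\|\nabla_hu\|_p^2\le CpA\big(|h|^{2\theta}+B|h|^{2\theta+2\nu}\big).
\]
Since $\|\nabla_h\sigma(u)\|_p^2\le C\min(A,\|\nabla_hu\|_p^2)$, integration in $h$ gives $B\le Cp^\mu+C(pB)^{\nu/(\theta+\nu)}$. Hence $B\le Cp^\mu$. Next, \eqref{c1} and the growth condition give $A\le C(p^{1+\mu}A)^m$, so $pA\le Cp^{(1+\mu m)/(1-m)}$.

Treating $|h|\le p^{-1/(2\theta)}$ and larger $h$ separately, we get $\min(1,\|\nabla_hu\|_p^2)\le CpA|h|^{2\theta}$. Therefore
\begin{equation}\label{growth}
\int_\R\min(1,\|\nabla_hu\|_p^2)\frac{dh}{|h|^{1+2\nu}}\le Cp^\gamma,\qquad \gamma=\frac{\mu(1+\mu m)}{1-m}<1 .
\end{equation}

Let $u'$ be another solution and $q>2$. H\"older's inequality gives
\[
\|v\beta_h\|_2\le\|v\|_2^{1-2/q}\|v\|_4^{2/q}\|\beta_h\|_{2q}.
\]
Also $x^{1-2/q}\le e^2(x+e^{-q})$ for $x\ge0$. So \eqref{diff} and \eqref{growth} yield
\[
\|g(s)\|_{(2)}^2\le Cq^\gamma\big(\|v(s)\|_{(2)}^2+e^{-q}\big).
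\]
By \eqref{c1} and Gronwall's lemma, $\|v(t)\|_{(2)}^2\le\exp(CTq^\gamma-q)$. Letting $q\to\infty$ gives $v=0$. Proposition \ref{p:ex} now provides the strong solution.
\end{proof}

\section{Non-existence of strong solutions}\label{s:main}
From now on $\kappa<2$, and $\sigma\in C^2(\R)$ satisfies the following condition.
\begin{itemize}
\item[(S)] $\sigma(0)=0$, $\inf\sigma'>0$, and $\sigma',\sigma''$ are bounded. There are $\ell_0,c_0>0$ such that the oscillation of $\sigma'$ on $[a,a+\ell_0]$ is at least $c_0$ for all large $a$.
\end{itemize}
This holds if $\sigma(0)=0$ and $\sigma'$ is positive, periodic and not constant. In particular it holds for $\sigma(u)=u+\eta\sin u$ with $0<|\eta|<1$.

\begin{theorem}\label{t:main}
Assume that $H\in(\frac14,\frac12)$, $\kappa\in(3-4H,2)$ and that (S) holds. Then for every $T>0$, equation \eqref{swe} has no strong solution on $[0,T]$, and pathwise uniqueness fails on $[0,T]$.
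\end{theorem}

By Proposition \ref{p:ex}, the second assertion follows from the first. We therefore suppose that $u=\mathcal U(W)$ is a strong solution on $[0,T]$, and derive a contradiction.

Fix a nonzero $\phi_0\in C_c^\infty(-1,1)$ with $\phi_0\ge0$. For $\rho\in(0,1]$ let $\dot W^\rho=\dot W+\rho\phi_0(x)$ and $u^\rho=\mathcal U(W^\rho)$. By the Cameron--Martin theorem, $W^\rho$ is a noise under an equivalent measure. The densities in both directions are bounded in every $L^p$, uniformly in $\rho$. Hence $u^\rho$ satisfies \eqref{apriori} uniformly in $\rho$. Approximating $u(t,x)$ in $L^4$ by smooth cylindrical functionals, we also get
\begin{equation}\label{cont}
\|u^\rho(t,x)-u(t,x)\|_2\to0\quad\text{as }\rho\to0 .
\end{equation}
Put $v=u^\rho-u$, $g=\sigma(u^\rho)-\sigma(u)$ and $b=\rho\phi_0\sigma(u^\rho)$. Then
\begin{equation}\label{veq}
v=G\circledast g+G\star b,\qquad c|v|\le|g|\le C|v| .
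\end{equation}
Let $\Psi$ be a finite sum of products of a function in $C_c^\infty(-\infty,T)$ with a function $\phi$ or $\Lambda\phi$, where $\phi\in C_c^\infty(\R)$. The stochastic Fubini theorem gives, with all integrals over $t\ge0$,
\begin{equation}\label{weak}
\iint v\,(\partial_t^2+\Lambda)\Psi\,dxdt=\iint\Psi g\,W(dt,dx)+\iint\Psi b\,dxdt .
\end{equation}
Here $\Lambda\phi$ and $\Lambda^2\phi$ are integrable, because their Fourier transforms belong to $H^1(\R)$.

For a large integer $k$ we use the scales
\[
t_k=\sum_{j\ge k}j^{-2},\qquad M=e^{k^2},\qquad R=R_k=e^{k^{20}},\qquad U(t)=\cosh\big(k^4(t-t_{k+1})^+\big).
\]
Thus $U=1$ up to time $t_{k+1}$, and $cM\le U\le M$ on $[t_k-2k^{-4},t_k]$. A \emph{site} is a point $z\in20\mathbb Z\cap[20,R/2]$, and its box is $\mathbb B(z)=[0,t_k]\times[z-4,z+4]$. Let $\theta'=(\nu+\theta)/2$, and let $\delta>0$ and $D>0$ be parameters. We define four events.
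\begin{itemize}
\item $E_k$ is the event that $\int_0^{t_k}\int_{|x|\le R}v^2\,dxdt\ge R^{-3}$.
\item $\Omega_k$ is the event that the $C^{\theta'}$ norms of $u$ and $u^\rho$ on $[0,t_k]\times[-R,R]$ are at most $R^{\theta'}$.
\item $\Pi(z)$ is the event that, for all $(t,x),(t,y)\in\mathbb B(z)$,
\begin{equation}\label{peak}
\tfrac12U(t)\le u(t,x)\le2U(t),\qquad |u(t,x)-u(t,y)|\le M^{1+\delta}|x-y|^{\theta-\delta}.
\end{equation}
\item $\Sigma(z)$ is the event that $\int_0^{t_k-k^{-4}}\int_{z-1}^{z+1}v^2\,dxdt\ge R^{-D}$.
\end{itemize}
By \eqref{apriori} and Kolmogorov's criterion, $P(\Omega_k^c)\le R^{-1}$ for large $k$. The next three propositions hold for all $k$ beyond a threshold that depends on neither $\rho$ nor $z$.

\begin{proposition}\label{p:peak}
For every $\delta\in(0,\theta)$, with probability at least $1-k^{-2}$ the event $\Pi(z)$ occurs for some site $z$.
\end{proposition}

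\begin{proposition}\label{p:trans}
There is $D$ such that $P(E_{k+1}\cap\Omega_k\cap\Sigma(z)^c)\le R^{-2}$ for every site $z$.
\end{proposition}

\begin{proposition}\label{p:amp}
There are $\delta,c_*>0$ such that, for every fixed $D$ and every site $z$,
\[
P\Big(\Omega_k\cap\Pi(z)\cap\Sigma(z)\cap\big\{\sup_{\mathbb B(z)}|v|\le c_*\big\}\Big)\le R^{-2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
On $\Omega_k$, if $|v|>c_*$ at a point of some box, then $|v|\ge c_*/2$ on a square of side $c/R$, and so $E_k$ occurs. There are fewer than $R$ sites. The three propositions therefore give
\begin{equation}\label{relay}
P(E_{k+1}\setminus E_k)\le2k^{-2}\quad\text{for all }k\ge k_0,
\end{equation}
where $k_0$ does not depend on $\rho$.

We claim that $P(E_n)\to1$ as $n\to\infty$ for each fixed $\rho$. Apply \eqref{weak} to $\Psi=\psi(t/t_n)\phi_0(x)$, where $\psi\in C_c^\infty(0,1)$ is nonnegative and nonzero. Since $u^\rho$ is continuous and starts from $1$, the last term of \eqref{weak} is at least $c\rho t_n$ with probability tending to one.

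On $E_n^c$, the other two terms are at most $R_n^{-c}$, outside events of vanishing probability. For the left side, use the Cauchy--Schwarz inequality on $|x|\le R_n$ and the bound $|\Lambda\phi_0(x)|\le C|x|^{-1-\kappa}$ beyond. For the stochastic integral, interpolate between the $L^2$ norm and the $C^{\theta'}$ norm of $g$ on $[0,t_n]\times[-1,1]$. This bounds its quadratic variation by a negative power of $R_n$. As $t_n\ge1/n$, the claim follows.

Summing \eqref{relay}, we obtain $P(E_k)\ge1-2t_k$ for all $k\ge k_0$ and all $\rho$. Fix $k\ge k_0$ with $t_k\le\frac14$. By \eqref{cont} and dominated convergence, $P(E_k)\to0$ as $\rho\to0$. This is a contradiction.
\end{proof}

\begin{remark}\label{r:trunc}
Let $\sigma_n$ be bounded functions that agree with $\sigma$ on $[-n,n]$ and have uniformly bounded first and second derivatives. By Theorem \ref{t:pos}, each $\sigma_n$ gives a unique strong solution. No subsequence of these solutions converges in probability, locally uniformly. Indeed, they satisfy \eqref{apriori} uniformly, so by the proof of Proposition \ref{p:ex} a limit would be a strong solution for $\sigma$.
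\end{remark}

\section{High peaks of the solution}\label{s:peak}
\begin{proof}[Proof of Proposition \ref{p:peak}]
Put $N=k^4$. For a site $z$ define
\[
\Gamma_z=\{(t,x):t_{k+1}<t\le t_k,\ |x-z|\le5,\ u(t,x)\ge U(t)/2\},\qquad
\eta_z=\frac{U''}{\sigma(u)}\,1_{\Gamma_z}.
\]
Since $\sigma(a)\ge ca$ for $a\ge0$, we have $0\le\eta_z\le CN^2$. Let $Z_z$ be the Girsanov density under which $\dot W-\eta_z$ is a noise, and let $P_z=Z_zP$. By \eqref{cm},
\[
\E[Z_zZ_{z'}]\le\exp\big(Ck^{16}(1+|z-z'|)^{-2H}\big).
\]
Let $\bar Z$ be the average of $Z_z$ over all sites. Separating the pairs with $|z-z'|\le\sqrt R$ from the others, we find
\[
\E(\bar Z-1)^2\le CR^{-1/2}e^{Ck^{16}}+Ck^{16}R^{-H}\le R^{-c}.
\]
Hence
\[
P\Big(\bigcap_z\Pi(z)^c\Big)\le\max_zP_z(\Pi(z)^c)+R^{-c/2}.
\]
It remains to show that $P_z(\Pi(z)^c)\le k^{-3}$. In the rest of the proof, norms are taken under $P_z$. They are finite because $Z_z\in L^2$.

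Write $u=1+F+\Phi$, where $F=G\star(U''1_{\Gamma_z})$ and $\Phi$ is the stochastic convolution of $\sigma(u)$ with the new noise. The term $F$ vanishes up to time $t_{k+1}$. We have $\|G_t\|_{L^1}=Ct$ by Lemma \ref{l:ker}, and $\|\nabla_hG_t\|_{L^2}\le C|h|^{\theta+\nu}$. Therefore
\begin{equation}\label{F}
|F|\le CU,\qquad |\nabla_hF|\le CNU|h|^{\theta+\nu},\qquad \|F(t)\|_{(p)}^2\le CN^{2\nu/(\theta+\nu)}U(t)^2 .
\end{equation}
Note that $2\nu/(\theta+\nu)<1$ and $\int_{t_{k+1}}^tU^2ds\le CU(t)^2/N$. So \eqref{c1} and Gronwall's lemma give
\[
\|\Phi(t)\|_{(p)}^2\le C_p\big(t_k+N^{2\nu/(\theta+\nu)-1}\big)U(t)^2\le C_pk^{-c}U(t)^2 .
\]
By \eqref{c2} and \eqref{c3}, the field $\Phi/U$ is $\theta$-H\"older continuous in $L^p$ with constant $C_pN^C$. Interpolating with the last display, it is also H\"older continuous in $L^p$ with a smaller exponent and constant $C_pk^{-c}$, where neither this exponent nor $c$ depends on $p$. Take $p$ large and apply Kolmogorov's criterion to both estimates. With probability at least $1-k^{-3}$, for $t\le t_k$ and $x,y\in[z-5,z+5]$,
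\[
|\Phi(t,x)|\le\tfrac14U(t),\qquad |\Phi(t,x)-\Phi(t,y)|\le\tfrac12M^{1+\delta}|x-y|^{\theta-\delta}.
\]
We work on this event. Together with \eqref{F}, it gives the second inequality in \eqref{peak}.

Since $\int G_t\,dx=t$, we have $1+G\star U''=U$. Hence
\[
u-U=\Phi-G\star(U''1_{\Gamma_z^c}).
\]
Suppose that $|u-U|$ reaches $U/2$ in the trapezoid $\{t\le t_k,\ |x-z|\le5-t\}$. Let $(t,x)$ be such a point with $t$ minimal. Then every $(t-s,y)$ with $|y-x|\le s$ and $t-s>t_{k+1}$ belongs to $\Gamma_z$. Also $U''(t-s)\le2N^2e^{-Ns}U(t)$. Therefore
\[
|G\star(U''1_{\Gamma_z^c})(t,x)|\le2U(t)\int_0^1N^2e^{-Ns}\int_{|y|>s}|G_s(y)|\,dy\,ds .
\]
By Lemma \ref{l:ker}(i), the inner integral is $o(s)$ as $s\to0$. So the right side is less than $U(t)/4$ for large $k$, which is a contradiction. The trapezoid contains $\mathbb B(z)$, and this proves the first inequality in \eqref{peak}.
\end{proof}

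\section{Transmission of perturbations}\label{s:trans}
\begin{proof}[Proof of Proposition \ref{p:trans}]
Let $\phi\ge0$ be a fixed nonzero smooth bump, translated so that it is supported in $[z-\frac12,z+\frac12]$. Because $\kappa<2$, the singular integral formula for $\Lambda$ gives
\begin{equation}\label{tail}
|\Lambda\phi(x)|\ge c|x-z|^{-1-\kappa}\quad\text{for }|x-z|\ge1 .
\end{equation}
Let $\psi\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. Put $w=R^{-50}$ and, for integers $0\le l\le t_{k+1}/w+1$,
\[
\psi_l(t)=\psi(t/w-l),\qquad Y_l=\iint\psi_l\,(\Lambda\phi)\,g\,W(dt,dx).
\]
Denote by $\langle Y_l\rangle$ the quadratic variation of this integral. We show that on $E_{k+1}\cap\Omega_k\cap\Sigma(z)^c$ the sum of the $\langle Y_l\rangle$ is large while the $Y_l$ are small.

Take $D\ge7$. Since $R_{k+1}\le R^2$, on this event the integral of $v^2$ over
\[
\{t\le t_{k+1},\ |x|\le R^2,\ |x-z|\ge1\}
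\]
is at least $R^{-6}/2$. By \eqref{sob}, \eqref{veq} and \eqref{tail},
\begin{equation}\label{large}
\sum_l\langle Y_l\rangle\ge\int_0^{t_{k+1}}\|g\Lambda\phi\|_\H^2dt\ge cR^{-1}R^{-12}R^{-6}=cR^{-19}.
\end{equation}

Now apply \eqref{weak} to $\Psi=\psi_l''\phi-\psi_l\Lambda\phi$. We have $(\partial_t^2+\Lambda)\Psi=\psi_l''''\phi-\psi_l\Lambda^2\phi$ and $\phi b=0$. Hence
\[
Y_l=\iint\psi_l''\phi g\,W(dt,dx)-\iint\psi_l''''\phi v\,dxdt+\iint\psi_l\,(v\Lambda^2\phi-b\Lambda\phi)\,dxdt .
\]
On $\Omega_k\cap\Sigma(z)^c$, interpolation between $L^2$ and $C^{\theta'}$ gives
\[
\sup_x|\phi v|+\|\phi g\|_\H\le R^{C-cD}\quad\text{for }t\le t_k-k^{-4}.
\]
Fix $D$ so large that, on this event, the second term in $Y_l$ is at most $w$ and the first has quadratic variation at most $w^3$. The first term is then at most $w$, outside an event of probability $2e^{-1/(2w)}$. The third term has $L^p$ norm at most $C_pw$. Taking $p$ large, we conclude that outside an event of probability $R^{-3}$,
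\[
\sum_lY_l^2\le Cw^{-1}(Rw)^2=CR^{-48}.
\]

Finally, the variables $Y_l^2-\langle Y_l\rangle$ have $L^p$ norm at most $C_pw$. They are martingale differences along the even indices, and also along the odd ones. By Burkholder's inequality their sum has $L^p$ norm at most $C_p\sqrt w$. So this sum is at most $R\sqrt w=R^{-24}$ in absolute value, outside an event of probability $R^{-3}$. The last two bounds contradict \eqref{large}.
\end{proof}

\section{Amplification on a peak}\label{s:amp}
In this section we prove Proposition \ref{p:amp}. Move the origin to $z$, and choose $c_*$ with $c_*\|\sigma''\|_\infty\le c_0/8$. Put
\[
r=M^{-\delta},\qquad \varepsilon=R^{-k},\qquad L=M^{\nu/\theta}.
\]
The quantities $\D_r$ and $e_f$ are taken with this $r$. We write $X\lesssim Y$ if $X\le M^{C\delta}Y$ for large $k$, with $C$ independent of $\delta$. The number $\delta$ is taken small enough, depending only on $\kappa$ and $H$.

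Call an event \emph{negligible} if its probability is at most $\exp(-M^c)$ for some $c>0$, which may depend on $\delta$. A union of $\varepsilon^{-C}$ such events is negligible. Suppose that a statement about time $t$ fails only on a negligible event, uniformly in $t$. By Fubini's theorem, outside a negligible event it then holds for all $t$ outside a set of measure $\varepsilon$.

We work on the event in Proposition \ref{p:amp}, discard negligible events and exceptional times, and reach a contradiction. On $\Omega_k$ the exceptional times change the time integrals below by at most $R^C\varepsilon$. Additive errors of this kind are left out of the displays, since every quantity with which they are finally compared is at least a fixed negative power of $R$.

\medskip\noindent\emph{Step 1: high frequencies are local.}
Let $\mathsf p$ and $K$ be the kernels of Lemma \ref{l:ker}. For $f=u$ or $v$, write $f^\lo=\mathsf p*f$, a convolution in space, and $f^\hi=f-f^\lo$. On $[-4,4]$ we have
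\begin{equation}\label{hi}
u^\hi=K\circledast\sigma(u),\qquad v^\hi=K\circledast g,
\end{equation}
up to errors of $C^1$ norm at most $\varepsilon$. Indeed, the errors are convolutions with the kernel $G-\mathsf p*G-K$. This includes the contribution of $b$, whose support is at distance more than $10$. By Lemma \ref{l:ker}(ii) and \eqref{bdg}, these errors and their first two derivatives have $L^2(\Omega)$ norm at most $Ce^{-M^\delta}$. It remains to apply the Sobolev and Markov inequalities. In the same way, the tail bound on $\mathsf p$ gives, for $|x|\le4$,
\begin{equation}\label{lo}
|f^\lo(t,x)|^2+|\partial_xf^\lo(t,x)|^2\lesssim\int_{|y-x|\le r}f(t,y)^2dy .
\end{equation}

\medskip\noindent\emph{Step 2: a lower bound for increments.}
Fix a time $t$, a number $0<h\le r$ and an interval $I\subset[-3,3]$. Let $I^+$ be the $3r$-neighbourhood of $I$. For $f=\sigma(u)$ or $f=g$, we claim that
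\begin{equation}\label{lln}
\begin{split}
\mathcal T:=\int_0^t\!\int_I\|f(s)\nabla_hK_{t-s}(x-\cdot)\|_\H^2\,dxds
\lesssim{}&\int_I|\nabla_h(K\circledast f)(t,x)|^2dx\\
&+h^\kappa\int_0^t\sup_{I^+}\big(e_f+h^{-2\nu}f^2\big)ds .
\end{split}
\end{equation}
Consider the $L^2(I)$-valued martingale
\[
X_s(x)=\int_0^s\!\int\nabla_hK_{t-s'}(x-y)f(s',y)W(ds',dy),\qquad s\le t .
\]
Its scalar quadratic variation at time $t$ is $\mathcal T$. The martingale part of $\|X_s\|^2$ is the stochastic integral of $2f\varphi_s$, where
\[
\varphi_s(y)=\int_IX_s(x)\nabla_hK_{t-s}(x-y)\,dx .
\]
Since $|\wh K_t(\xi)|\le C|\xi|^{-\kappa/2}$, Plancherel's theorem gives
\[
\|\varphi_s\|_{L^2}^2\le Ch^\kappa\|X_s\|^2,\qquad \|\D_r\varphi_s\|_{L^2}^2\le Ch^{\kappa-2\nu}\|X_s\|^2 .
\]
Now \eqref{lln} follows from \eqref{prod} and Lemma \ref{l:mart}.

\medskip\noindent\emph{Step 3: the effective strength of the noise is $L$.}
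We prove that, for $|x|\le2$,
\begin{align}
e_g&\lesssim L^2v^2+(\D_rv)^2&&\text{for }t\le t_k,\label{up}\\
L^2v^2&\lesssim(\D_rg)^2+(\D_rv)^2&&\text{for }t_k-k^{-4}\le t\le t_k .\label{down}
\end{align}
By \eqref{peak}, $\int_{|h|\le r}\min(1,|\nabla_hu|^2)|h|^{-1-2\nu}dh\lesssim L^2$. So \eqref{up} follows from \eqref{diff}.

For \eqref{down} we first show that $u$ is rough everywhere. Let $C_1$ be a large constant, and put
\[
h=M^{-1/\theta+C_1\delta},\qquad \ell=hM^{C_1\delta}.
\]
Apply \eqref{lln} with $f=\sigma(u)$ to each interval $I$ of a fixed tiling by intervals of length $\ell$. By \eqref{peak}, $e_f\lesssim M^2$, so the last term of \eqref{lln} is $\lesssim M^2h^{1+2\theta}$. For $t-s\in[\frac12k^{-4},k^{-4}]$ we have $f(s)\ge cM$ on $[-4,4]$. Writing $\varphi=\nabla_hK_{t-s}(x-\cdot)$ and using Lemma \ref{l:ker}(iii), we get
\[
C\|f\varphi\|_\H\ge cM\|\D_r\varphi\|_{L^2}-\|\varphi\|_{L^2}\sup_{I^+}\D_rf
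\ge cMh^\theta-M^{1+C\delta}h^{\theta+\nu}\ge\tfrac c2Mh^\theta .
\]
Thus $\mathcal T\gtrsim\ell M^2h^{2\theta}$. None of the implied constants so far depends on $C_1$. For large $C_1$, the last term of \eqref{lln} can be absorbed, and we obtain $\sup_I|\nabla_hu^\hi|\gtrsim Mh^\theta$. On the other hand $|\nabla_hu^\lo|\lesssim Mh$ by \eqref{lo}. Enlarging $C_1$ if necessary, we conclude that $u(t,\cdot)$ oscillates by at least $\ell_0$ on $[x,x+3\ell]$ for every $|x|\le2$.

By (S) and the intermediate value theorem, $|\nabla_{h'}\sigma'(u)(x)|\ge c_0/2$ for some $h'\in[0,3\ell]$. By \eqref{peak}, the lower bound $c_0/4$ holds for all $h'$ in a subinterval of $[0,3\ell]$ of length $\ell'\gtrsim M^{-1/\theta}$. For these $h'$ we have $|\beta_{h'}(x)|\ge c_0/8$, because $|v|\le c_*$. So \eqref{diff} gives
\[
(\D_rg)^2+(\D_rv)^2\ge cv^2\ell'\ell^{-1-2\nu}\gtrsim L^2v^2,
\]
which is \eqref{down}.

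\medskip\noindent\emph{Step 4: a window without growth.}
For $0\le j\le J=k^{21}$ let
\[
I_j=[-1-10jr,1+10jr]\subset[-2,2],\qquad s_j=t_k-k^{-4}(1-j/J),
\]
and define the nondecreasing sequences
\[
Q_j=\int_0^{s_j}\!\int_{I_j}e_g\,dxdt,\qquad S_j=\int_0^{s_j}\sup_{I_j}\big(L^2v^2+(\D_rv)^2\big)dt .
\]
On $\Sigma(z)\cap\Omega_k$ both take values in $[cR^{-D},R^C]$. Since $J$ is much larger than $\log R$, the product $Q_jS_j$ cannot double in every three steps. So there is $j\le J-3$ with
\[
Q_{j+3}\le2Q_j,\qquad S_{j+3}\le2S_j .
\]
Write $Q=Q_j$ and $S=S_j$. The index $j$ is random, but the martingale estimates below hold for all indices simultaneously.

\medskip\noindent\emph{Step 5: the perturbation cannot concentrate.}
Let $q,q_1$ and $K^*$ be as in Lemma \ref{l:ker}(iv), and put $\alpha=q/(q-2)$. Then
\begin{equation}\label{alpha}
1<\alpha<\frac1{\kappa-1}.
\end{equation}
We claim that
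\begin{equation}\label{SQ}
S\lesssim L^{2\alpha}Q,\qquad \int_0^{s_{j+2}}\!\int_{I_{j+2}}(\D_rv)^2dxdt\lesssim Q .
\end{equation}
Apply Lemma \ref{l:mart} and \eqref{prod} to the representation \eqref{hi}. We do this first for real martingales, and then for martingales with values in $L^2([-r,r],|h|^{-1-2\nu}dh)$. The result is
\begin{equation}\label{point}
(v^\hi)^2\lesssim K^2\star e_g+(\D_rK)^2\star g^2,\qquad (\D_rv^\hi)^2\lesssim K^*\star e_g .
\end{equation}
These bounds hold simultaneously at all points of a spatial grid of mesh $\varepsilon^C$. On $\Omega_k$ the left sides are H\"older continuous with constant $R^C$, so the grid suffices to bound their suprema. All the kernels in \eqref{point} are supported in $[-3r,3r]$.

For $e\ge0$, H\"older's inequality gives
\[
\int K_t(x-y)^2e(y)\,dy\le\|K_t\|_{L^q}^2\|e\|_{L^\infty}^{2/q}\|e\|_{L^1}^{1-2/q}.
\]
The same holds for the other two kernels, with $q_1$ in place of $q$. By \eqref{up} and \eqref{veq},
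\[
\int_0^{s_j}\sup_{I_{j+1}}e_g\,dt\lesssim S,\qquad \int_0^{s_j}\sup_{I_{j+1}}g^2\,dt\lesssim S/L^2 .
\]
We integrate the suprema in \eqref{point} over time, using Lemma \ref{l:ker}(iv) and H\"older's inequality. By \eqref{lo}, the contribution of $v^\lo$ to $S$ is $\lesssim L^2Q$. Altogether,
\[
S\lesssim L^2Q+L^2S^{2/q}Q^{1-2/q}+L^2(S/L^2)^{2/q_1}Q^{1-2/q_1}+S^{2/q_1}Q^{1-2/q_1}.
\]
Whichever term on the right is largest, this implies $S\lesssim L^{2\alpha}Q$.

Next, apply Lemma \ref{l:mart} in $L^2(I_{j+2}\times[-r,r],|h|^{-1-2\nu}dxdh)$. This gives the second bound of \eqref{point} integrated over $I_{j+2}$. Together with $\|K_t^*\|_{L^1}\le C$ and \eqref{lo}, it yields the second inequality in \eqref{SQ}.

\medskip\noindent\emph{Step 6: growth.}
Let $t\in[s_{j+1},s_{j+2}]$ and $h=M^{-C_2\delta}L^{-2\alpha}$, where $C_2$ is a large constant. We apply \eqref{lln} with $f=g$ and $I=I_{j+1}$. By \eqref{alpha} we have $2\nu\alpha<1$, so $h^{-2\nu}\le L^2$. By \eqref{up} and \eqref{SQ}, the last term of \eqref{lln} is therefore
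\begin{equation}\label{err}
\lesssim h^\kappa S\lesssim M^{-C_2\delta}h^{\kappa-1}Q .
\end{equation}

To bound $\mathcal T$ from below, take $s\le s_j$ and put $\varphi=\nabla_hK_{t-s}$. Let $\zeta$ be a cutoff with Lipschitz constant $1/r$ that equals $1$ within distance $r$ of $I_j$ and vanishes beyond distance $2r$. By \eqref{sob} and \eqref{prod}, $\|\zeta f\|_\H\lesssim\|f\|_\H$ for every function $f$. Also $\zeta\,\varphi(x-\cdot)=0$ when $x\notin I_{j+1}$. Hence
\begin{align*}
\int_{I_{j+1}}\|g\varphi(x-\cdot)\|_\H^2dx&\gtrsim\int_\R\|\zeta g\varphi(x-\cdot)\|_\H^2dx\\
&=c\iint|\wh{\zeta g}(\xi)|^2|\wh\varphi(\xi')|^2|\xi+\xi'|^{2\nu}d\xi d\xi'\\
&\ge c\|\varphi\|_{L^2}^2\|\zeta g\|_\H^2\ \ge\ ch^{\kappa-1}\int_{I_j}e_g\,dx .
\end{align*}
In the last line we used that $|\wh\varphi|$ is even and $\max(|\xi+\xi'|,|\xi-\xi'|)\ge|\xi|$, and then \eqref{sob} and Lemma \ref{l:ker}(iii). Integrating over $s\le s_j$ gives $\mathcal T\gtrsim h^{\kappa-1}Q$.

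For large $C_2$ this dominates \eqref{err}. So \eqref{lln}, \eqref{hi} and \eqref{lo} give
\[
\int_{I_{j+2}}v(t,x)^2dx\gtrsim\int_{I_{j+1}}|\nabla_hv^\hi(t,x)|^2dx\gtrsim h^{\kappa-1}Q .
\]
Now integrate \eqref{down} over $[s_{j+1},s_{j+2}]\times I_{j+2}$. The time interval has length $k^{-25}\gtrsim1$. Using \eqref{SQ}, we obtain $L^2h^{\kappa-1}Q\lesssim Q$, that is,
\[
L^{2-2\alpha(\kappa-1)}\le M^{C\delta}.
\]
By \eqref{alpha}, the left side is a positive power of $M$ whose exponent does not depend on $\delta$. For small $\delta$ this is impossible. The event in Proposition \ref{p:amp} is therefore negligible, which proves the proposition. \qed

\section{Appendix}\label{s:app}
We keep the notation of Section \ref{s:amp}.

\begin{lemma}\label{l:ker}
Let $\kappa<2$ satisfy \eqref{range}, and let $0<t\le1$.
\begin{itemize}
\item[(i)] $\|G_t\|_{L^1}=Ct$, and $\int_{|y|>t}|G_t(y)|dy=o(t)$ as $t\to0$.
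\end{itemize}
For large $M$ there are a Schwartz function $\mathsf p$ with $\int\mathsf p=1$ and $|\mathsf p|+|\mathsf p'|\lesssim1$, and kernels $K_t$ supported in $[-r,r]$, with the following properties.
\begin{itemize}
\item[(ii)] The function $G_t-\mathsf p*G_t-K_t$ and its first three derivatives are bounded by $e^{-M^\delta}(1+|x|)^{-2}$. The same holds for $\mathsf p$ on $|x|\ge r$.
\item[(iii)] $|\wh K_t(\xi)|\le C(1+|\xi|)^{-\kappa/2}$. If $0<h\le M^{-C\delta}$ and $t\ge h^{\kappa/2}$, then
\[
ch^{\kappa-1}\le\|\nabla_hK_t\|_{L^2}^2\le Ch^{\kappa-1},\qquad \|\D_r\nabla_hK_t\|_{L^2}^2\ge ch^{2\theta}.
\]
\item[(iv)] Put $K_t^*=\int_{|h|\le r}\big((\nabla_hK_t)^2+(\D_r\nabla_hK_t)^2\big)|h|^{-1-2\nu}dh$. There are $q>2/(2-\kappa)$ and $q_1>2$, depending only on $\kappa$ and $H$, such that
\[
\int_0^1\|K_s\|_{L^q}^2ds\le C,\qquad \|\D_rK_t\|_{L^{q_1}}+\|K_t^*\|_{L^1}+\|K_t^*\|_{L^{q_1/2}}\le C .
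\]
\end{itemize}
\end{lemma}
\begin{proof}
Put $a=\kappa/2\in(\frac12,1)$.

(i) Since $\wh G_1\in H^1(\R)$, we have $G_1\in L^1$. Both claims follow from the scaling $G_t(x)=t^{1-1/a}G_1(t^{-1/a}x)$.

(ii) Let $\chi$ be an even Gevrey cutoff with values in $[0,1]$. Thus $\chi=1$ on $[-1,1]$, $\chi=0$ outside $[-2,2]$, and $|\chi^{(n)}|\le C^{n+1}(n!)^2$. Put $\lambda_0=M^{4\delta/(1-a)}$ and
\[
\wh{\mathsf p}(\xi)=\chi(\xi/\lambda_0),\qquad G_t^\hi=G_t-\mathsf p*G_t,\qquad K_t(x)=\chi(2x/r)G_t^\hi(x).
\]
For $\xi\ge1$, the function $\sin(t\zeta^a)$ is bounded on the complex disc $|\zeta-\xi|\le\frac12\xi^{1-a}$. Cauchy's estimates and Leibniz's rule give, for $l\le3$,
\[
\big|\partial_\xi^n\big(\xi^l\wh{G_t^\hi}(\xi)\big)\big|\le C^{n+1}(n!)^2|\xi|^{3-(1-a)n}1_{\{|\xi|\ge\lambda_0\}} .
\]
Take $n=\lfloor M^\delta\rfloor$ and integrate by parts $n$ times. For $|x|\ge r/2$ we get
\[
|\partial_x^lG_t^\hi(x)|\le C^{n+1}(n!)^2\lambda_0^{4-(1-a)n}|x|^{-n}\le(CM^{-\delta})^n\lambda_0^4(1+|x|)^{-2}.
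\]
The same argument applies to $\mathsf p$. This proves (ii).

(iii) By (ii), $\wh K_t$ differs from $(1-\wh{\mathsf p})\wh G_t$ by at most $Ce^{-M^\delta}(1+|\xi|)^{-3}$. The upper bounds follow. For the lower bounds, apply Plancherel's theorem on the band $1\le h|\xi|\le2$. There $\wh{\mathsf p}=0$ and $|\xi|\ge1/r$. Since $th^{-a}\ge1$, the average of $\sin^2(t|\xi|^a)$ over the band is bounded below.

(iv) Let $G_t^\lambda$ be the Littlewood--Paley piece of $G_t$ at a dyadic frequency $\lambda\ge1$. Then $\|G_t^\lambda\|_{L^2}\le C\lambda^{1/2-a}$. On this band the phases $x\xi\pm t|\xi|^a$ have second derivative of order $t\lambda^{a-2}$, because $a\ne1$. Van der Corput's lemma gives $\|G_t^\lambda\|_{L^\infty}\le C\lambda^{1-a}(t\lambda^a)^{-1/2}$. By interpolation,
\[
\|G_t^\lambda\|_{L^q}\le C\lambda^{1-a-1/q}(t\lambda^a)^{-(1/2-1/q)} .
\]
At $q=1/(1-a)=2/(2-\kappa)>2$, the total exponent of $\lambda$ is negative. It remains negative for slightly larger $q$. Summing over $\lambda$, and using $\|\mathsf p\|_{L^1}\le C$, we obtain
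\[
\|K_t\|_{L^q}\le\|G_t^\hi\|_{L^q}\le Ct^{-(1/2-1/q)},
\]
which is square integrable in $t$.

By (iii), $K_t$ is bounded in $H^s(\R)$ for every $s<\theta+\nu$, and $\theta+\nu>2\nu$. The Sobolev embedding therefore gives $\nu'>\nu$ and $q_1>2$ such that, for all $q'\in[2,q_1]$,
\[
\|\nabla_hK_t\|_{L^{q'}}\le C|h|^{\nu'},\qquad \|\nabla_h\nabla_{h'}K_t\|_{L^{q'}}\le C|hh'|^{\nu'} .
\]
The remaining bounds follow from Minkowski's inequality.
\end{proof}

\begin{lemma}\label{l:mart}
Let $(X_s)_{s\le t}$ be a continuous martingale in a Hilbert space, with $X_0=0$ and scalar quadratic variation $\mathcal T_s$. Assume that $\E\mathcal T_t^2\le C$. Put $\mathcal N=\|X\|^2-\mathcal T$ and $Y=\sup_s\|X_s\|^2$. Let $B\ge0$ be any random variable with $\langle\mathcal N\rangle_t\le BY$; one may always take $B=4\mathcal T_t$. Then, outside a negligible event,
\[
Y\le2\mathcal T_t+2M^\delta(B+\varepsilon),\qquad \mathcal T_t\le2\|X_t\|^2+2M^\delta(B+\varepsilon).
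\]
\end{lemma}
\begin{proof}
By It\^o's formula $\mathcal N=2\int\langle X,dX\rangle$. Hence $\langle\mathcal N\rangle_t\le4\mathcal T_tY$ and $\E\langle\mathcal N\rangle_t\le C$. Apply the inequality
\[
P\big(\sup|\mathcal N|\ge\lambda\sqrt y,\ \langle\mathcal N\rangle_t\le y\big)\le2e^{-\lambda^2/2}
\]
with $\lambda=M^{\delta/2}/2$ and with $y=2^i\varepsilon^2\le e^{M^\delta}$, $i\ge0$. Larger values of $\langle\mathcal N\rangle_t$ are excluded by Markov's inequality. Outside a negligible event, we get
\[
\sup|\mathcal N|\le M^{\delta/2}\big(\sqrt{BY}+\varepsilon\big)\le\tfrac14Y+M^\delta(B+\varepsilon).
\]
Both claims follow, since $Y\le\mathcal T_t+\sup|\mathcal N|$ and $\mathcal T_t\le\|X_t\|^2+\sup|\mathcal N|$.
\end{proof}

\end{document}
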